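\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\divisor}{div}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}

\newcommand{\rH}{\mathrm{H}}

\begin{document}


\title{Rationality does not specialize in K-moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a family of K-stable Fano fourfolds over a curve in which every
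fiber but one is smooth and rational, while the remaining fiber is terminal and
not stably rational. Thus the specialization theorem of Kontsevich and Tschinkel
does not extend to the boundary of the K-moduli space. Dimension $4$ is the
smallest in which this can happen.
\end{abstract}

\maketitle


\section{Introduction}

Whether a limit of rational varieties is again rational depends on which limits
are allowed. For smooth projective families of complex varieties, Kontsevich and
Tschinkel~\cite{KT} proved that rationality specializes, following the
corresponding theorem of Nicaise and Shinder~\cite{NS} for stable rationality.
The rational fibers of such a family are therefore parameterized by a countable
union of closed subsets of the base, although the union itself need not be
closed~\cite{HPT}.

For Fano varieties there is a preferred way to take limits. The K-polystable Fano
varieties are exactly those with a K\"ahler--Einstein metric, and the ones of given
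dimension and volume form a projective moduli space, the K-moduli
space~\cite{LXZ, xu}. So after a finite base change, a one-parameter family of
K\"ahler--Einstein Fano manifolds has a unique K-polystable limit, which may be
singular. We ask whether this distinguished limit remembers rationality.

\begin{question}
\label{question}
In a $\bQ$-Gorenstein family of K-polystable Fano varieties whose geometric
generic fiber is rational, must all fibers be rational?
\end{question}

Up to dimension $3$ the answer is yes, and stability plays no role:
Totaro~\cite{totaro} deduced from results of de Fernex and Fusi~\cite{dFF} and of
Hacon and M\textsuperscript{c}Kernan~\cite{HM} that rationality specializes among
klt varieties of these dimensions. In higher dimensions it does not specialize
even among terminal Fano varieties, by examples of Totaro~\cite{totaro} from
dimension $5$ on and of Perry~\cite{perry} in dimension~$4$. Those examples do
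not occur in K-moduli, however. Their special fibers are built from projective
cones, which are destabilized by the blowup of the vertex. Their general fibers
are singular as well. To our knowledge, Question~\ref{question} has not been
answered in any dimension greater than $3$. We show that the answer is no, even
when the general fiber is smooth.

\begin{theorem}
\label{theorem-fourfolds}
There exist a smooth pointed curve $(U,0)$ and a $\bQ$-Gorenstein family
$\cX \to U$ of Fano fourfolds with the following properties:
\begin{enumerate}
\item \label{p1} Every fiber is K-stable.
\item \label{p2} The geometric generic fiber, and $\cX_t$ for every $t \neq 0$,
are smooth and rational.
\item \label{p3} $\cX_0$ is terminal, has exactly one singular point, and is not
stably rational.
\end{enumerate}
\end{theorem}

\begin{remark}
A product of K-polystable Fano varieties is K-polystable~\cite{zhuang-product}.
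Multiplying by $\bP^{n-4}$, we find that Question~\ref{question} has a positive
answer in dimension $n$ if and only if $n \leq 3$. For each $n \geq 4$, the
rational locus in the K-moduli space of Fano $n$-folds is not a countable union
of closed subsets.
\end{remark}

The smooth fibers in Theorem~\ref{theorem-fourfolds} are blowups of special cubic
fourfolds. In higher dimension, specialization fails even on a component of the
K-moduli space whose general member is rational.

\begin{theorem}
\label{theorem-tenfolds}
There is a $\bQ$-Gorenstein family of Fano varieties with
properties~\eqref{p1}--\eqref{p3} in which $\cX_t$, for $t \neq 0$, is a smooth
divisor of bidegree $(1,10)$ in $\bP^1 \times \bP^{10}$.
\end{theorem}

Both results come from the following construction.

\begin{theorem}
\label{theorem-general}
Let $V$ be a smooth Fano variety of dimension $n \geq 3$, and let $Y \subset V$
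be a smooth very ample divisor with $-K_V \sim_{\bQ} (r+1)Y$, where
$1 < r \leq 2$. Assume that $Y$ and some smooth divisor
$\Sigma \in |\cO_Y(Y)|$ are K-semistable. Then there is a $\bQ$-Gorenstein
family $\cX \to U$ of K-stable Fano varieties over a smooth pointed curve
$(U,0)$ such that:
\begin{enumerate}
\item Over $U \setminus \{0\}$, it is a family of blowups of $V$ along smooth
complete intersections of two members of $|2Y|$.
\item $\cX_0$ is terminal, has at most one singular point, and is birational to
$Y \times \bP^1$.
\end{enumerate}
\end{theorem}

As in~\cite{totaro, perry}, the irrationality comes from a cone over $Y$, which
is terminal because $r > 1$. The variety $V$ degenerates to this cone, but the
cone is K-unstable. The new step is to repair the instability by blowing up the
base locus of a general pencil of quadric sections. This changes neither the
birational types of the fibers nor their singularities. We show that every member
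of the pencil on the cone is K-semistable, including the one through the vertex,
and deduce by the method of Abban and Zhuang~\cite{AZ} that the blowup is
K-stable. For Theorem~\ref{theorem-fourfolds} we take $Y$ to be a very general
cubic threefold, which is stably irrational by Engel, de Gaay Fortman, and
Schreieder~\cite{EGFS}. For Theorem~\ref{theorem-tenfolds} we use Schreieder's
stably irrational quintic ninefolds~\cite{schreieder}.

The smooth fibers in both examples have Picard number $2$. We do not know whether
rationality can fail to specialize for K-stable Fano manifolds of Picard
number~$1$.

\subsection*{Conventions}
All varieties are over $\bC$, and boundaries have rational coefficients. A log
Fano pair $(W,\Delta)$ is a projective klt pair with $-K_W-\Delta$ ample; if
$\Delta = 0$ we call $W$ a Fano variety. We identify a prime divisor $v$ over $W$
with its valuation. Its log discrepancy is $A_{W,\Delta}(v)$, and $S(L;v)$ is the
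expected vanishing order of an ample $\bQ$-divisor $L$ along $v$, so that
$S(cL;v) = cS(L;v)$. We set
\begin{equation*}
\delta(W,\Delta) = \inf_v \frac{A_{W,\Delta}(v)}{S(-K_W-\Delta;v)}.
\end{equation*}
The pair is K-semistable if and only if $\delta \geq 1$, and K-stable if and only
if $\delta > 1$ \cite{fujita, li, LXZ}.


\section{Proof of Theorem~\ref{theorem-general}}

We use four known facts about K-stability.

\begin{itemize}
\item[(A)] \emph{Bases} \cite{BJ}. Let $L$ be an ample line bundle on a projective
klt variety $W$. For a basis $s_1, \dots, s_N$ of $\rH^0(W, lL) \neq 0$, put
$D = \frac{1}{lN} \sum \divisor(s_i)$. If the bases are compatible with the
filtration by a prime divisor $v$ over $W$, then $v(D) \to S(L;v)$ as
$l \to \infty$. The supremum $\tau_l$ of $v(D)/A_W(v)$, over all $v$ and all bases
of $\rH^0(W,lL)$, is finite and converges to $\sup_v S(L;v)/A_W(v)$.

\item[(B)] \emph{Openness} \cite{BL, BLX}. In a $\bQ$-Gorenstein family of log
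Fano pairs over a normal base, the conditions $\delta \geq 1$ and $\delta > 1$
are Zariski open.

\item[(C)] \emph{Covers} \cite[Theorem~1.2]{liu-zhu}. Let
$\pi \colon (W',\Delta') \to (W,\Delta)$ be a finite Galois morphism of log Fano
pairs with $K_{W'}+\Delta' = \pi^*(K_W+\Delta)$. Then one pair is K-semistable if
and only if the other is.

\item[(D)] \emph{Cones} \cite{li-liu}, \cite[Proposition~2.11]{liu-zhuang}. Let $W$
be a K-semistable Fano variety of dimension $d$, and let $L$ be a line bundle
with $-K_W \sim_{\bQ} sL$ and $0 < s \leq d+1$. Let $T$ be the projective cone
over $(W,L)$, with divisor at infinity $W_\infty$. Then
$(T, (1-\frac{s}{d+1})W_\infty)$ is K-semistable.
\end{itemize}

We also need the usual interpolation argument, as in~\cite{ADL}.

\begin{lemma}
\label{lemma-interpolation}
Let $W$ be a Fano variety and $B$ an effective divisor such that
$-K_W \sim_{\bQ} c_1B$ and $(W,c_1B)$ is log canonical. If $(W,c_0B)$ is
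K-semistable for some $0 \leq c_0 < c_1$, then so is $(W,cB)$ for all
$c_0 \leq c < c_1$.
\end{lemma}

\begin{proof}
For each prime divisor $v$ over $W$, the quantity
\begin{equation*}
A_W(v) - c\,v(B) - (1-c/c_1)\,S(-K_W;v)
\end{equation*}
is an affine function of $c$ which is nonnegative at $c_0$ and at $c_1$.
\end{proof}

The next lemma is our criterion for the stability of a blowup. Its proof applies
the method of~\cite{AZ} to a fiber of a morphism to $\bP^1$. For del Pezzo
fibrations on threefolds, that method has been used in this way in~\cite{CFKO}.

\begin{lemma}
\label{lemma-pencil}
Let $C$ be a Fano variety of dimension $n \geq 2$, and let $M$ be a Cartier
divisor with $-K_C \sim_{\bQ} (1+b)M$, where $0 < b < 1$. Suppose given a pencil
in $|M|$ such that:
\begin{enumerate}
\item Its base scheme $Z$ is smooth of pure codimension $2$.
\item Each of its members is a K-semistable Fano variety.
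\end{enumerate}
Then $X = \Bl_Z C$ is a K-stable Fano variety. More precisely,
$\delta(X) \geq 1/\theta$, where
\begin{equation*}
\theta = 1 - \frac{b(1-b)}{(n+1)(n+b)}.
\end{equation*}
\end{lemma}

\begin{proof}
Since $Z$ is smooth of codimension $2$ and is cut out by any two members of the
pencil, both $C$ and all the members are smooth along $Z$. In particular $X$ is
klt. It is the total space $X \subset \bP^1 \times C$ of the pencil, the fibers of
$X \to \bP^1$ are the members, and the exceptional divisor is
$E = \bP^1 \times Z$. We write $M$ also for its pullbacks. For a fiber $F$ we have
\begin{equation*}
M \sim F + E, \qquad E|_F = Z, \qquad
-K_X \sim_{\bQ} F + bM, \qquad -K_F \sim_{\bQ} bM.
\end{equation*}
So $-K_X$ is the restriction of an ample class on $\bP^1 \times C$, and $X$ is Fano.

Fix a prime divisor $v$ over $X$, and choose a fiber $F$ which meets its center.
Let $m$ be a sufficiently divisible positive integer and put $k = bm$. We filter
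\begin{equation*}
\rH^0(X,-mK_X) = \rH^0(X, mF+kM)
\end{equation*}
by the order of vanishing along $F$. The $j$-th graded piece $\gr^j$ is the image
of the restriction map $\rH^0(X,(m-j)F+kM) \to \rH^0(F,kM)$.

By Kawamata--Viehweg vanishing, $\rH^1(C,lM) = 0$ for $l \geq -1$. Hence
$\rH^0(C,lM) \to \rH^0(F,lM)$ is surjective for $l \geq 0$. For $j \leq m$,
multiplying by a power of the equation of another fiber shows that $\gr^j$ is all
of $\rH^0(F,kM)$. For $j = m+i$ with $i > 0$, we have
$kM - iF \sim (k-i)M + iE$, and the sections of this divisor are those of
$(k-i)M$ on $C$. Therefore, with $z$ the equation of $Z$ in $F$,
\begin{equation}
\label{graded}
\gr^j =
\begin{cases}
\rH^0(F,kM) & \text{if } 0 \leq j \leq m, \\
z^i \cdot \rH^0(F,(k-i)M) & \text{if } j = m+i,\ 1 \leq i \leq k, \\
0 & \text{if } j > m+k.
\end{cases}
\end{equation}
Let $P(l) = h^0(F,lM)$. Then $\rH^0(X,-mK_X)$ has dimension
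\begin{equation*}
N = (m+1)P(k) + \sum_{i=1}^k P(k-i).
\end{equation*}

Any two filtrations of a finite-dimensional vector space have a common compatible
basis. Choose one, $s_1, \dots, s_N$, for the filtrations by $F$ and by $v$, and
write
\begin{equation*}
D_m = \frac{1}{mN} \sum_{\nu = 1}^N \divisor(s_\nu) = a_m F + \Gamma_m,
\end{equation*}
where the support of $\Gamma_m$ does not contain $F$. The $s_\nu$ of order exactly
$j$ along $F$ give a basis of $\gr^j$. So by~\eqref{graded},
\begin{equation*}
mN a_m = \frac{m(m+1)}{2} P(k) + \sum_{i=1}^k (m+i)P(k-i).
\end{equation*}

Next we bound the singularities of $\Gamma_m|_F$. Let $\tau_l$ be the numbers
that~(A) attaches to $(F,M)$, and put $\tau_0 = 0$. Since $F$ is K-semistable and
$-K_F \sim_{\bQ} bM$, we have $\lim \tau_l \leq 1/b$. The pair $(F,Z)$ is log
canonical, because $F$ is klt and $Z$ is a smooth divisor in its smooth locus.
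Thus every prime divisor $u$ over $F$ satisfies $u(Z) \leq A_F(u)$. Summing over
the graded pieces~\eqref{graded}, we get
\begin{equation}
\label{restriction}
u(\Gamma_m|_F) \leq c_m A_F(u),
\end{equation}
where $c_m$ is independent of $u$ and is defined by
\begin{equation*}
mN c_m = (m+1)k\tau_k P(k) + \sum_{i=1}^k \bigl(i + (k-i)\tau_{k-i}\bigr)P(k-i).
\end{equation*}

As $P(l)$ is asymptotic to a positive multiple of $l^{n-1}$, letting
$m \to \infty$ gives
\begin{align*}
\lim \frac{mN}{m^2P(k)} & = 1 + \frac{b}{n}, \\
\lim \frac{mNa_m}{m^2P(k)} & = \frac{1}{2} + \frac{b}{n} + \frac{b^2}{n(n+1)}, \\
\lim \frac{mNc_m}{m^2P(k)} & \leq 1 + \frac{b}{n+1} + \frac{b^2}{n(n+1)}.
\end{align*}
Of the three right-hand sides, the third is $\theta$ times the first, and the
second is smaller than the third. Hence for any rational $\theta' > \theta$ we
have $a_m < \theta'$ and $c_m < \theta'$ once $m$ is large.

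By~\eqref{restriction}, the pair $(F, \frac{1}{\theta'}\Gamma_m|_F)$ is then klt.
By inversion of adjunction \cite[Theorem~5.50]{KM}, the pair
$(X, F + \frac{1}{\theta'}\Gamma_m)$ is plt near $F$, so
$(X,\frac{1}{\theta'}D_m)$ is log canonical near $F$. The center of $v$ meets $F$,
and therefore $v(D_m) \leq \theta' A_X(v)$. Letting $m \to \infty$ and then
$\theta' \to \theta$, we obtain $S(-K_X;v) \leq \theta A_X(v)$ from~(A).
\end{proof}

Now let $\Sigma \subset Y \subset V$ be as in Theorem~\ref{theorem-general}, and
put $H = \cO_Y(Y)$. By adjunction, $-K_Y \sim_{\bQ} rH$ and
$-K_\Sigma \sim_{\bQ} (r-1)H$. Let
\begin{equation*}
R = \bigoplus_{k \geq 0} \rH^0(Y,kH), \qquad C = \Proj R[y], \qquad \deg y = 1.
\end{equation*}
Thus $C$ is the projective cone over $(Y,H)$, and $-K_C \sim_{\bQ} (r+1)\cO_C(1)$.
It is obtained from a $\bP^1$-bundle over $Y$ by contracting a section with normal
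bundle $-H$. As in~\cite{perry}, adjunction on this section shows that its
discrepancy is $r-1 > 0$. So $C$ is a terminal Fano variety, smooth away from the
vertex and birational to $Y \times \bP^1$.

Let $\ell \in R_1$ be an equation of $\Sigma$. For $q_0, q_1 \in R_2$, consider the
pencil in $|\cO_C(2)|$ spanned by
\begin{equation*}
Q_0 = y^2 - q_0, \qquad Q_1 = 2\ell y - q_1.
\end{equation*}

\begin{lemma}
\label{lemma-members}
For general $q_0$ and $q_1$, this pencil has the following properties:
\begin{enumerate}
\item \label{members-1} Its base scheme $Z$ avoids the vertex and is smooth of
pure codimension $2$.
\item \label{members-2} Each of its members is a K-semistable Fano variety.
\end{enumerate}
\end{lemma}

\begin{proof}
The section $Q_0$ does not vanish at the vertex, and $R_2$ has no other base point
on $C$. So~\eqref{members-1} follows from Bertini's theorem. For the same reason
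we may assume that $q_1$ cuts out a smooth divisor on $\Sigma$.

For~\eqref{members-2}, first consider the member $F_\lambda$ defined by
$Q_0 + \lambda Q_1$, where $\lambda \in \bC$. Its equation is
\begin{equation*}
(y+\lambda \ell)^2 = g_\lambda, \qquad g_\lambda = q_0 + \lambda q_1 + \lambda^2\ell^2.
\end{equation*}
So $F_\lambda$ is the double cover of $Y$ branched along
$B_\lambda = \{g_\lambda = 0\}$.

We claim that $(Y,B_\lambda)$ is log canonical for every $\lambda$. Since $H$ is
very ample, $R_2$ surjects onto the $2$-jets at each point $p \in Y$. Fix $q_1$,
$\lambda$, and $p$. The condition that $g_\lambda$ vanish to order at least $2$ at
$p$, with quadratic part of rank at most $1$, then has codimension
$n + \binom{n-1}{2} > n$ in the space of all $q_0$. The pairs $(\lambda,p)$ form a
variety of dimension $n$. So for general $q_0$, the quadratic part of $g_\lambda$
has rank at least $2$ at every singular point of every $B_\lambda$. At such a
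point $B_\lambda$ cuts a general smooth surface germ in a node, and the claim
follows by inversion of adjunction.

In particular $B_\lambda$ is reduced, so $F_\lambda$ is a normal variety. We have
$-K_Y \sim_{\bQ} \frac{r}{2}B_\lambda$ with $\frac12 < \frac{r}{2} \leq 1$, and $Y$
is K-semistable. By Lemma~\ref{lemma-interpolation}, $(Y,\frac12 B_\lambda)$ is a
K-semistable log Fano pair. Hence $F_\lambda$ is a Fano variety, and it is
K-semistable by~(C).

It remains to treat the member $F_\infty = \{Q_1 = 0\}$, which passes through the
vertex. We degenerate it to a double cover. Let $x$ be another variable of degree
$1$, and for $t \in \bA^1$ set
\begin{equation*}
W_t = \{\ell = tx, \ \ 2xy = q_1\} \subset \Proj R[x,y].
\end{equation*}
For $t \neq 0$, eliminating $x$ and rescaling $y$ gives $W_t \cong F_\infty$. To
describe $W_0$, note that $R' = R/(\ell)$ is the section ring of $(\Sigma,H)$, by
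Kodaira vanishing. Put $w = x+y$, and let $T = \Proj R'[w]$ be the projective cone
over $(\Sigma,H)$. It is a Fano variety with $-K_T \sim_{\bQ} r\cO_T(1)$. The
equation of $W_0$ in $\Proj R'[x,y]$ is
\begin{equation*}
(x-y)^2 = w^2 - 2q_1.
\end{equation*}
So $W_0$ is the double cover of $T$ branched along $B = \{w^2 = 2q_1\}$. The
divisor $B$ is smooth and avoids the vertex of $T$. Hence $(T,B)$ is log
canonical, and $W_0$ is a Fano variety.

Since $\Sigma$ is K-semistable of dimension $n-2$, fact~(D) shows that
\begin{equation*}
\bigl(T,\ 2c_0 \{w = 0\}\bigr), \qquad
c_0 = \frac12\left(1 - \frac{r-1}{n-1}\right),
\end{equation*}
is K-semistable. This pair is the fiber at $s = 0$ of the family
$(T, c_0\{w^2 = 2sq_1\})$, whose other fibers are isomorphic to $(T,c_0B)$. So
$(T,c_0B)$ is K-semistable by~(B). As $-K_T \sim_{\bQ} \frac{r}{2}B$ and
$c_0 < \frac12 < \frac{r}{2} \leq 1$, Lemma~\ref{lemma-interpolation} shows that
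$(T,\frac12B)$ is K-semistable. By~(C), so is $W_0$.

Finally, the variety $\Proj R[x,y]$ is a cone over $C$ and is klt. In particular
it is Cohen--Macaulay and $\bQ$-Gorenstein. Each $W_t$ is a complete intersection
of two Cartier divisors in it, has dimension $n-1 \geq 2$, and meets its singular
locus in at most two points. The $W_t$ therefore form a flat family which, near
$t = 0$, is a $\bQ$-Gorenstein family of Fano varieties, by adjunction and
inversion of adjunction. By~(B), $W_t \cong F_\infty$ is K-semistable for
general~$t$.
\end{proof}

\begin{remark}
The use of~(D), openness, and interpolation to produce stable pairs on a cone is
familiar from the wall crossings of~\cite{ADL}. Blowing up the two points of $W_0$
over the vertex of $T$ gives the conic bundle construction of Casagrande and
Druel. Its K-stability, in the range where it is Fano, is studied
in~\cite{CDFKM, mallory}.
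\end{remark}

To finish the proof of Theorem~\ref{theorem-general}, fix $q_0$ and $q_1$ as in
Lemma~\ref{lemma-members}. Lemma~\ref{lemma-pencil} applies with $M = \cO_C(2)$
and $b = (r-1)/2$, and shows that $X = \Bl_Z C$ is K-stable. Since $Z$ is smooth
and avoids the vertex, $X$ is terminal with at most one singular point. It is
birational to $Y \times \bP^1$.

We now smooth $X$. Let $\widetilde{R} = \bigoplus_{k \geq 0} \rH^0(V,kY)$, and let
$f \in \widetilde{R}_1$ be an equation of $Y$. By Kodaira vanishing,
$\widetilde{R}/(f) = R$. Consider the Cartier divisor
\begin{equation*}
\cV = \{f = ty\} \subset \Proj \widetilde{R}[y] \times \bA^1,
\end{equation*}
a family of hyperplane sections of the cone over $V$. It is flat over $\bA^1$, and
$\bQ$-Gorenstein by adjunction. We have $\cV_0 = C$, and eliminating $y$ identifies
the rest of the family with $V \times (\bA^1 \setminus \{0\})$.

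Lift $\ell$, $q_0$, and $q_1$ to $\widetilde{R}$, and let
$\cZ = \{Q_0 = Q_1 = 0\} \subset \cV$. The morphism $\cZ \to \bA^1$ is proper, and
it is smooth along $\cZ_0 = Z$. So it is smooth over an open set $U$ containing
$0$. Moreover $\cZ$ lies in the locus where $\cV \to \bA^1$ is smooth. Hence
\begin{equation*}
\cX = \Bl_{\cZ_U} \cV_U \longrightarrow U
\end{equation*}
is a $\bQ$-Gorenstein family with fibers $\Bl_{\cZ_t}\cV_t$. Its fiber over $0$ is
$X$, and its other fibers are blowups of $V$ of the required form. After shrinking
$U$ around $0$, all fibers are Fano, and by~(B) they are K-stable. \qed


\section{Proof of Theorems~\ref{theorem-fourfolds} and~\ref{theorem-tenfolds}}

We need to place a stably irrational $Y$ in a smooth rational $V$. For cubic
threefolds, the classical rational cubic fourfolds suffice.

\begin{lemma}
\label{lemma-cubic}
Every smooth cubic threefold $Y \subset \bP^4$ is a hyperplane section of a smooth
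rational cubic fourfold.
\end{lemma}

\begin{proof}
Take coordinates $u_0,u_1,u_2,v_0,v_1,v_2$ on $\bP^5$, and consider the disjoint
planes $\Pi_1 = \{v_0=v_1=v_2=0\}$ and $\Pi_2 = \{u_0=u_1=u_2=0\}$. They meet the
hyperplane $\{u_2 = v_2\}$ in disjoint lines $L_1$ and $L_2$. A smooth cubic
surface in $Y$ contains two disjoint lines, so we may identify this hyperplane
with $\bP^4$ in such a way that $L_1, L_2 \subset Y$.

Write the equation of $Y$ in the coordinates $u_0,u_1,v_0,v_1$ and $w = u_2 = v_2$.
None of its monomials involves only $u_0,u_1$ or only $v_0,v_1$. By replacing each
factor $w$ with $u_2$ or $v_2$ as appropriate, we can thus lift the equation to a
cubic form $G$ on $\bP^5$ in which every monomial contains both some $u_i$ and some
$v_j$. For general $a_{ij} \in \bC$, let
\begin{equation*}
V = \Bigl\{ G + (u_2-v_2)\sum_{i,j} a_{ij}u_iv_j = 0 \Bigr\} \subset \bP^5.
\end{equation*}
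This cubic contains $\Pi_1$ and $\Pi_2$, and has $Y$ as a hyperplane section.

By Bertini's theorem, $V$ is smooth outside $Y \cup \Pi_1 \cup \Pi_2$. It is smooth
along $Y$, which is a smooth Cartier divisor on it. At a point of
$\Pi_i \setminus L_i$, the differential of the equation ranges over the whole
conormal space of $\Pi_i$ as the coefficients vary, so being singular there is a
condition of codimension $3$. Since $\dim \Pi_i = 2$, the general $V$ is smooth.
It is rational: sending $(p_1,p_2)$ to the third point of $V$ on the line through
$p_1$ and $p_2$ defines a birational map $\Pi_1 \times \Pi_2 \dashrightarrow V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-fourfolds}]
Let $Y$ be a very general cubic threefold. It is not stably rational, by
\cite[Corollary~1.4]{EGFS}. Choose $V \supset Y$ as in Lemma~\ref{lemma-cubic}, so
that $r = 2$, and let $\Sigma$ be a smooth hyperplane section of $Y$. Smooth cubic
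threefolds and smooth cubic surfaces are K-stable~\cite{liu-xu, tian}, so
Theorem~\ref{theorem-general} applies. The resulting family
satisfies~\eqref{p1}, and it satisfies~\eqref{p2} because $V$ is rational. The
fiber $\cX_0$ is singular at the vertex of the cubic cone, and it is birational to
$Y \times \bP^1$. This gives~\eqref{p3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-tenfolds}]
We take $V = \bP^{10}$ and $Y$ a quintic hypersurface, so that $r = 6/5$ and
$\Sigma$ is a complete intersection of two quintics. To check the hypotheses of
Theorem~\ref{theorem-general} we use diagonal equations, as in~\cite{AGP}. For
distinct $\lambda_0, \dots, \lambda_{10} \in \bC$, consider the smooth varieties
\begin{equation*}
Y_1 = \Bigl\{\sum x_i^5 = 0\Bigr\}, \qquad
Y_2 = \Bigl\{\sum x_i^5 = \sum \lambda_i x_i^5 = 0\Bigr\}.
\end{equation*}
For $e = 1,2$, raising the coordinates to the fifth power makes $Y_e$ a Galois
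cover of a linear space $\bP^{10-e}$. It is ramified to order $5$ along a simple
normal crossing divisor $B$ consisting of $11$ hyperplanes. Projective space is
K-semistable, and $\frac45 < \frac{11-e}{11} \leq 1$. So $(\bP^{10-e},\frac45B)$ is
K-semistable by Lemma~\ref{lemma-interpolation}, and $Y_e$ is K-semistable by~(C).

By~(B), a general quintic $Y$ and a general $\Sigma \in |\cO_Y(5)|$ are therefore
K-semistable. A very general quintic in $\bP^{10}$ is not stably rational
\cite[Theorem~1.1]{schreieder}. For such a $Y$, Theorem~\ref{theorem-general} gives
a family with properties~\eqref{p1}--\eqref{p3}; the vertex is a singular point
because the divisor over it has discrepancy $1/5$. For $t \neq 0$, the fiber
$\cX_t$ is the blowup of $\bP^{10}$ along a smooth complete intersection of two
hypersurfaces of degree $10$. This is a smooth divisor of bidegree $(1,10)$ in
$\bP^1 \times \bP^{10}$.
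\end{proof}

\begin{remark}
Let $X$ be a smooth divisor of bidegree $(1,10)$ in $P = \bP^1 \times \bP^{10}$.
The K\"unneth formula gives $\rH^1(P,T_P) = \rH^2(P,T_P(-X)) = 0$, so
$\rH^1(X,T_P|_X) = 0$ and every small deformation of $X$ is again such a divisor.
The family in Theorem~\ref{theorem-tenfolds} thus lies in an irreducible component
of the K-moduli space whose general member is rational, as claimed in the
introduction.
\end{remark}


\end{document}
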